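# Two-loop electroweak corrections to supersymmetric Higgs production in gluon fusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-loop electroweak corrections from superpartners to the gluon-Higgs coupling are computed in the Minimal Supersymmetric Standard Model (MSSM). We work at leading power in the inverse heavy masses, where these corrections enter through the coefficient of the operator $H^\dagger H\,G^a_{\mu\nu}G^{a\mu\nu}$. All terms of fourth order in the top Yukawa coupling and the gauge couplings $g$, $g'$ are included. The result is analytic and holds for arbitrary ratios of the heavy masses, stop mixing and $\tan\beta$. For a degenerate spectrum we reduce it to a polynomial. There the correction is typically 2% of the one-loop squark term, and the gauge contributions are as important as the Yukawa contributions.

## 1 Introduction

In the Standard Model, the gluon-Higgs coupling is known beyond leading order both in QCD and in the electroweak theory. The terms of order $G_Fm_t^2$ were obtained in Ref. [2], their QCD corrections in Ref. [3], and the full two-loop electroweak correction in Ref. [4].

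In the MSSM, only the QCD corrections have reached this level. Harlander and Steinhauser [1] calculated the two-loop coefficient function for arbitrary stop mixing. Compact formulae followed in Ref. [5], and the exact Higgs mass dependence was obtained numerically in Ref. [6]. The most accurate result is the three-loop coefficient, which is known for several mass hierarchies [7]. In all these calculations, the electroweak couplings appear only at the vertex of the external Higgs boson.

Electroweak loops are usually estimated by rescaling the Standard Model result. The diagrams with superpartners were listed as missing in Ref. [8], and to our knowledge they have not been calculated since. At the TeV scale their expansion parameter, $h_t^2/16\pi^2\approx5\cdot10^{-3}$, is larger than that of the three-loop QCD terms, $(\alpha_s/\pi)^2\approx10^{-3}$.

Here we calculate these diagrams for heavy superpartners. They include the exchange of $W$, $Z$, photon, Higgs bosons, charginos and neutralinos, and all quartic sfermion interactions. Since $M_h$, $M_W$ and $M_Z$ are comparable, the electroweak bosons cannot be integrated out with the top quark. We therefore match onto the Standard Model effective field theory (SMEFT). The one-loop matching is known [9,10], as is the one-loop SMEFT amplitude [11]. The new ingredient is the two-loop coefficient of the gluon-Higgs operator.

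Our method combines the low-energy theorem [12], propagators in a constant field [13], and the two-loop vacuum graphs of Ref. [14]. The extraction of matching conditions from vacuum graphs follows the strategy used for the Higgs potential in Ref. [15]. Two-loop matching of the gauge couplings themselves has been studied in Ref. [16].

Sect. 2 defines the effective theory and gives the coefficient for general masses. In Sect. 3 we evaluate it for a degenerate spectrum and discuss its effect on the rates. Sect. 4 concludes. The couplings are listed in App. A, the loop functions are derived in App. B, and App. C contains the expansion for degenerate masses.

## 2 Effective Lagrangian through two loops

### 2.1 Effective Lagrangian

We take the MSSM parameters to be real and flavor diagonal, and keep only the top Yukawa coupling $h_t$. The superpartners and the second Higgs doublet have masses of order $M\gg v\approx246$ GeV. Below this scale,

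$$
\mathcal L_{\rm eff}=\mathcal L_{\rm SM}+C_{HG}\,H^\dagger H\,G^a_{\mu\nu}G^{a\mu\nu}+\dots,\qquad
C_{HG}=\frac{\alpha_s}{96\pi}\left[\omega_1+\kappa\,\omega_2+\dots\right],\tag{2.1}
$$

where $\kappa=1/16\pi^2$ and $\omega_2$ is the electroweak correction. The omitted terms in the bracket are QCD corrections and higher orders. In the normalization of Ref. [1], this operator contributes

$$
\delta C_1=-\frac{\alpha_s}{3\pi}\,\frac{v^2}{8}\,(\omega_1+\kappa\,\omega_2).\tag{2.2}
$$

The renormalization conditions are as follows.

- The MSSM parameters are $\overline{\rm DR}'$ parameters [17] at the scale $Q$.
- The angle $\beta$ is defined such that the one-loop mixing of the light and the heavy doublet vanishes at zero momentum in the symmetric phase.
- The SMEFT is renormalized in the $\overline{\rm MS}$ scheme with anticommuting $\gamma_5$. We use the Warsaw basis [18], except that the tree-level operator $(\bar qt_R)(\bar t_Rq)$ is not Fierz transformed.

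To determine $C_{HG}$, consider a constant Higgs background with $H^\dagger H=w$ and a constant chromomagnetic field along a Cartan direction. Let $\mathcal B_r$ be the field felt by color $r$, including the coupling. The loop contribution to the energy density at second order in this field defines $\Omega_1$ and $\Omega_2$:

$$
V=-\frac\kappa6\,(\Omega_1+\kappa\,\Omega_2)\sum_r\mathcal B_r^2.\tag{2.3}
$$

This shifts $1/g_s^2$ by $-\kappa(\Omega_1+\kappa\Omega_2)/6$, whereas the operator in Eq. (2.1) shifts it by $-4C_{HG}H^\dagger H/g_s^2$. In both theories we use the electroweak background Feynman gauge, in which each Goldstone boson receives the squared mass of its vector boson in addition.

Graphs with only light lines occur in both theories and cancel in the matching. This includes the changes of order $w/m_A^2$ in their couplings and masses, which the tree-level SMEFT operators reproduce. The change of regularization in these graphs only shifts their parameters.

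From the remaining graphs, we subtract the one-loop SMEFT graphs with an insertion of a one-loop operator, and call the remainder $\Omega^h$. If $1+\kappa\,\delta Z_H$ is the normalization of the light doublet induced by the heavy particles, then

$$
\omega_1=\partial_w\Omega_1^h\big|_{w=0},\qquad
\omega_2=\partial_w\Omega_2^h\big|_{w=0}-\delta Z_H\,\omega_1.\tag{2.4}
$$

Since $H$ carries no color, the field redefinitions that remove redundant dimension-six operators do not generate $H^\dagger HG^2$. Eq. (2.4) therefore gives the coefficient in the on-shell basis.

### 2.2 Leading order coefficient function

We use the abbreviations

$$
h_1=h_t\sin\beta,\quad h_2=h_t\cos\beta,\quad
a_1=h_1(A_t-\mu\cot\beta)=h_1X_t,\quad a_2=h_2(A_t+\mu\tan\beta),
$$

as well as $t=h_1^2w$, $L_x=\ln(x/Q^2)$ and $J_x=J(x)=x(L_x-1)$. With the squark mass matrix $\mathcal M$ of App. A, one has $\Omega_1=4L_t+{\rm tr}\ln(\mathcal M/Q^2)$. Traces do not include color. The first term belongs to the SMEFT, and the second gives the known result [9]

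$$
\omega_1=\frac{h_1^2}{m_Q^2}+\frac{h_1^2}{m_U^2}-\frac{a_1^2}{m_Q^2m_U^2}
-\frac{g'^2c_{2\beta}}{6}\sum_{\rm gen}\left(\frac1{m_Q^2}-\frac2{m_U^2}+\frac1{m_D^2}\right).\tag{2.5}
$$

The first three terms refer to the third generation.

### 2.3 Two-loop coefficient function

All arguments of loop functions are squared masses. Graphs with three heavy lines require the symmetric function

$$
\rho(x,y,z)=1+\frac{2xyz\,\Psi+x(y+z-x)L_x+y(x+z-y)L_y+z(x+y-z)L_z}{\Delta}.\tag{2.6}
$$

Here $\Delta=x^2+y^2+z^2-2xy-2xz-2yz$, and $\Psi=\Phi(x/z,y/z)/z$ with the function $\Phi$ of Davydychev and Tausk [19].

Graphs with light lines require the following functions of $(x,y)$, where $r=\xi(1-\xi)/[\xi x+(1-\xi)y]$:

$$
\begin{aligned}
b_0&=-\int_0^1\!d\xi\,\ln\frac{\xi x+(1-\xi)y}{Q^2},&
b_n&=\frac1n\int_0^1\!d\xi\,r^n,\\
e_n&=\int_0^1\!d\xi\,r^n\left[(n+1)\ln(Q^2r)+1\right],& n&=1,2.
\end{aligned}\tag{2.7}
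$$

They contain at most dilogarithms. With the operator $\mathsf A_x=1/x-\partial_x$, define

$$
\begin{aligned}
F_S(x,y,z)&=(\mathsf A_x+\mathsf A_y)\begin{cases}\rho(x,y,z),&z\text{ heavy},\\ b_0+z\,(e_1+2b_1),&z\text{ light},\end{cases}\\
F_V(x,y,z)&=2(x+y)F_S(x,y,0)+\frac{J_x}y+\frac{J_y}x-24b_0+\frac zx(1+6L_x),\\
F_\chi(t,x,y)&=2b_0-\frac{2J_y}{x}-1+t\left[\frac1x+\mathsf A_xb_0+(y-x)(\mathsf A_xe_1-e_2-4b_2)\right],\\
F_\chi'(x,y)&=\mathsf A_xb_0-3e_1,\\
F_H(x,y,z)&=\frac32-6L_z+\frac{x+y}{z}\left(\frac23-4L_z\right).
\end{aligned}\tag{2.8}
$$

Let $x_i$, $z_n$, $z_V$ and $m_\chi^2$ be the squared masses, in the background $w$, of the squarks, the eight real Higgs fields, the four real vector bosons, and the charginos and neutralinos. Our main result is

$$
\begin{aligned}
\Omega_2^h={}&-\frac12\sum_{n,i,j}\big|(\partial_n\mathcal M)_{ij}\big|^2F_S(x_i,x_j,z_n)
+\frac12\sum_{n\ \rm heavy}J(z_n)\,{\rm tr}\big(K\,\partial_n^2\mathcal M\big)\\
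&+h_t^2\Big[6\,\mathcal J_{Rq}K_{qR}+K_{RR}\,{\rm tr}\,\mathcal J_{qq}+\mathcal J_{RR}\,{\rm tr}\,K_{qq}\Big]\\
&+\sum_Ag_A^2\Big[{\rm tr}\big(\hat t^A\mathcal J\hat t^AK\big)+{\rm Tr}\big(\hat t^A\mathcal J\big)\,{\rm tr}\big(\hat t^AK\big)\Big]
+\frac12\sum_{V,i,j}|g^V_{ij}|^2F_V(x_i,x_j,z_V)\\
&+\sum_{q,i,\chi}\Big[\big(|\lambda_L|^2+|\lambda_R|^2\big)F_\chi(m_q^2,x_i,m_\chi^2)
+4m_q\,{\rm Re}(\lambda_L\lambda_Rm_\chi)\,F'_\chi(x_i,m_\chi^2)\Big]\\
&+\frac12\sum_{n\ \rm heavy}\bar h_n^2\,F_H(t,t_n,z_n).
\end{aligned}\tag{2.9}
$$

The notation is:

- $K=\mathcal M^{-1}$ and $\mathcal J=J(\mathcal M)$. The labels $q$ and $R$ on these matrices denote the blocks of the third-generation doublet and of $\tilde t_R$.
- Tr runs over all sfermions, including sleptons and color.
- $t_n=t$ for neutral Higgs fields and $t_n=0$ for charged ones.
- The couplings are defined in App. A.

The one-loop self-energy of the light doublet gives

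$$
\delta Z_H=3a_1^2\,b_1(m_Q^2,m_U^2)+\sum_{a=1,2}2\,\mathcal C_H^{(a)}\Big[b_0-(M_a^2+\mu^2+2M_a\mu s_{2\beta})\,b_1\Big](M_a^2,\mu^2),\tag{2.10}
$$

with $\mathcal C_H^{(1)}=g'^2/4$ and $\mathcal C_H^{(2)}=3g^2/4$.

Eqs. (2.4), (2.9) and (2.10) determine $\omega_2$ for arbitrary heavy masses. The derivative at $w=0$ requires only second-order perturbation theory for the mass matrices.

The functions in Eq. (2.8) are derived in App. B. There we also check them against the Standard Model result, against an exact consequence of supersymmetry, and by direct evaluation of the hard integrals. A fourth check, the scale dependence of $\omega_2$, is given in Sect. 3.1.

## 3 Results

### 3.1 Results for $C_{HG}$

Let all soft sfermion masses, $m_A$, $M_1$, $M_2$, $\mu$ and $Q$ be equal to $M$, and use units in which $M=1$. Then $\omega_1=2h_1^2-a_1^2$. With the matrix $\eta$ of App. A, we define

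$$
\begin{gathered}
\mathcal C_H=\frac{3g^2+g'^2}4,\quad
\mathcal C_+=\frac{3g^2}4+\frac{17g'^2}{36},\quad
\mathcal C_\times=\frac{g'^2}9,\quad
\Lambda=\frac{9g^4}4+\frac{11g'^4}{12},\\
P=3h_1^2+\frac{g'^2c_{2\beta}}2,\qquad
\Gamma=\mathcal C_+h_1^2+\frac38g'^2(g'^2-g^2)c_{2\beta},\\
R_k=3h_1^2h_k^2-2\mathcal C_Hh_1h_k\eta_{1k}+\tfrac12\Lambda\,\eta_{1k}^2,\\
\zeta_{11}=\tfrac32(g^2+g'^2)c_{2\beta}^2+2\mathcal C_H,\quad
\zeta_{12}=-\tfrac32(g^2+g'^2)c_{2\beta}s_{2\beta},\quad
\zeta_{22}=2\mathcal C_Hs_{2\beta}^2-g'^2c_{2\beta}^2.
\end{gathered}\tag{3.1}
$$

We also need the following Taylor coefficients of $F_S$ for the light ($k=1$) and the heavy ($k=2$) doublet, where $\Psi_0=\frac4{\sqrt3}{\rm Cl}_2(\frac\pi3)=2.3439\ldots$

| $k$ | $s_0^{(k)}$ | $s_1^{(k)}$ | $s_2^{(k)}$ | $s_z^{(k)}$ |
|---|---|---|---|---|
| 1 | $1$ | $-3/2$ | $7/6$ | $1/6$ |
| 2 | $(8-4\Psi_0)/3$ | $(8\Psi_0-22)/9$ | $(193-80\Psi_0)/54$ | $(2-4\Psi_0)/9$ |

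The expansion in App. C gives $\omega_2=W_1+\dots+W_8$, with

$$
\begin{aligned}
W_1={}&-\sum_{k=1,2}\Big\{s_0^{(k)}R_k+s_1^{(k)}\big[a_k^2P+2a_1a_k(3h_1h_k-\mathcal C_H\eta_{1k})\big]\\
&\qquad\quad+3s_2^{(k)}a_1^2a_k^2+\tfrac12s_z^{(k)}a_k^2\zeta_{kk}\Big\}-\big(s_0^{(2)}-s_0^{(1)}\big)a_1a_2\zeta_{12},\\
W_2={}&h_2^2(P-3a_1^2)+\tfrac12g'^2c_{2\beta}(a_1^2-h_1^2)-\tfrac{11}{12}g'^4c_{2\beta}^2-2h_1h_2\zeta_{12},\\
W_3={}&h_t^2\big(P-\tfrac32a_1^2\big)+\Gamma-\tfrac12\mathcal C_+a_1^2,\\
W_4={}&9\Gamma-\big(\tfrac{17}6\mathcal C_++\tfrac{10}3\mathcal C_\times\big)a_1^2+\tfrac12\Lambda,\\
W_5={}&-3(2\Gamma+h_t^2P)+(2\mathcal C_++3h_t^2)\big(\tfrac73a_1^2+\tfrac32h_1^2\big)-2\Lambda-4\mathcal C_Hh_1^2\\
&-\tfrac83(1+s_{2\beta})(\Lambda+\mathcal C_Hh_t^2)-\tfrac43\mathcal C_Ha_1(h_1+h_2),\\
W_6={}&\tfrac{22}3\mathcal C_\times h_1a_1-\mathcal C_Hh_1\big(\tfrac{22}3h_1-6h_2\big),\\
W_7={}&2h_1^2h_2^2-3h_2^2\zeta_{22}+\tfrac32h_1h_2\zeta_{12},\\
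W_8={}&(2h_1^2-a_1^2)\big[\tfrac23\mathcal C_H(1+s_{2\beta})-\tfrac12a_1^2\big].
\end{aligned}\tag{3.2}
$$

In this order, the terms come from Higgs exchange between squarks, the heavy Higgs tadpole, the quartic squark vertices, vector exchange, $F_\chi$, $F_\chi'$, heavy Higgs exchange between quarks, and $\delta Z_H$.

For $\tan\beta\to\infty$ one has $h_2\to0$ and $a_2\to h_tM$. With $X=X_t/M$, the sum becomes

$$
\begin{aligned}
M^2\omega_2={}&h_t^4\left[\frac{17-16\Psi_0}6+\frac{131+80\Psi_0}{18}X^2-3X^4\right]
-h_t^2g^2\left[\frac{11}4+X+2X^2\right]\\
&+h_t^2g'^2\left[\frac{37+8\Psi_0}{36}+\frac{13}{27}X-\frac{56}{27}X^2\right]
-\frac{21}2g^4+\frac32g^2g'^2-\frac{241}{36}g'^4.
\end{aligned}\tag{3.3}
$$

Inserting $h_t^2=0.70$, $g^2=0.41$ and $g'^2=0.13$, which are typical values at 1 TeV, gives:

| $X$ | $M^2\omega_1$ | $M^2\omega_2$, Yukawa terms | $M^2\omega_2$, gauge terms | $\kappa\omega_2/\omega_1$ |
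|---|---|---|---|---|
| $0$ | $1.40$ | $-1.67$ | $-2.45$ | $-1.9\%$ |
| $\sqrt2$ | $0$ | $9.79$ | $-4.32$ | – |
| $\sqrt6$ | $-2.80$ | $-2.57$ | $-7.62$ | $+2.3\%$ |

The scale dependence tests the couplings in Eq. (2.9). The derivative $\partial/\partial\ln Q^2$ acts as

$$
J_x\to-x,\qquad\rho\to1,\qquad b_0\to1,\qquad e_1\to2b_1,\qquad e_2\to6b_2.
$$

We apply this to Eqs. (2.9) and (2.10) and add the one-loop running [20] of the parameters in Eq. (2.5). At the degenerate point, for any $\beta$ and $A_t$, we find

$$
\frac{d(\omega_1+\kappa\omega_2)}{d\ln Q^2}=\kappa\Big[(6\lambda+3h_1^2-3\mathcal C_H)\,\omega_1+D+6h_1h_2\zeta_{12}\Big],\tag{3.4}
$$

where $\lambda=(g^2+g'^2)c_{2\beta}^2/8$ and

$$
D=-h_1^2(2\mathcal C_++3h_t^2)+12h_1^2h_2^2-4\mathcal C_\times h_1a_1+4\mathcal C_Hh_1(h_1-h_2).
$$

The first term in Eq. (3.4) is the known SMEFT anomalous dimension of $C_{HG}$ [21]. The term $D$ is the coefficient of $wL_t$ in the top loop with a chromomagnetic insertion. The last term is the two-loop mixing of the tree-level operator $H^\dagger H\,\bar q\tilde Ht_R$. All other terms cancel, including those proportional to $\Lambda$, $\Gamma$ and $a_2^2$.

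### 3.2 Hadronic decay and production rate

The new term multiplies the same gluonic operator as the heavy-top contribution, whose coefficient is close to one in the normalization of Eq. (2.2). It therefore changes both rates by the same relative amount,

$$
\frac{\delta\Gamma(h\to gg)}{\Gamma(h\to gg)}\simeq\frac{\delta\sigma(gg\to h)}{\sigma(gg\to h)}\simeq\frac{v^2}4\,\kappa\,\omega_2.\tag{3.5}
$$

For $M=1$ TeV and $X=\sqrt6$, this is $-1.0\cdot10^{-3}$.

The other contributions of the same order are SMEFT matrix elements, which carry the dependence on $M_h/M_W$ and $M_h/m_t$. Those with one-loop coefficients follow from Refs. [10,11]. At finite $\tan\beta$ there are also two-loop matrix elements of the tree-level operators generated by the heavy doublet. They contain no superpartners and vanish for $\tan\beta\to\infty$. We do not evaluate them here.

### 3.3 Discussion

The gaugeless limit, which is often adequate for the Higgs mass, is a poor approximation for this coefficient. In the table above, the gauge terms exceed the Yukawa terms both without mixing and at maximal mixing. The $g^4$ term is large because the squarks of all three generations contribute to it, even though their $D$-term couplings cancel in $\omega_1$.

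At $X^2=2$ the one-loop coefficient vanishes, while $\omega_2$ does not. For positive $X$, the electroweak correction alone moves this zero to $X^2\approx2.05$.

## 4 Conclusions

We have calculated the two-loop electroweak coefficient of the gluon-Higgs operator in the MSSM, including all gauge and top Yukawa contributions. The general result is Eq. (2.9), and Eq. (3.2) gives its explicit form for degenerate masses. It complements the two- and three-loop QCD coefficients of Refs. [1,5,7].

The correction amounts to a few percent of the squark contribution, and hence to about one per mille of the rate for TeV-scale superpartners. We have neglected the bottom and tau Yukawa couplings and terms of order $v^4/M^4$.

## A Couplings

We follow the conventions of Ref. [20]. The superpotential is

$$
h_t(H_u^0t-H_u^+b)\,t^c+\mu(H_u^+H_d^--H_u^0H_d^0),
$$

and the gaugino interactions are $-\sqrt2g_A(\phi^*t^A\psi)\lambda^A+{\rm h.c.}$ The index $A$ runs over the electroweak generators. Let $\bar H_d$ be the conjugate doublet with neutral component $H_d^{0*}$, and write

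$$
H_u=s_\beta\Phi_1+c_\beta\Phi_2,\qquad\bar H_d=c_\beta\Phi_1-s_\beta\Phi_2,\qquad\Phi_1=H.
$$

The Higgs potential is $m_A^2\Phi_2^\dagger\Phi_2+\frac12\sum_Ag_A^2(\mathcal D^A)^2$, with

$$
\mathcal D^A=\eta_{kl}\,\Phi_k^\dagger t^A\Phi_l,\qquad
\eta=\begin{pmatrix}-c_{2\beta}&s_{2\beta}\\ s_{2\beta}&c_{2\beta}\end{pmatrix}.
$$

The mass parameter of $\Phi_1$ does not affect Eq. (2.4) at this order.

Set $\hat t^A=t^A$ on left-handed and $\hat t^A=-t^A$ on right-handed sfermions, and $\tilde\Phi=i\sigma_2\Phi^*$. The sfermion mass matrix is defined by

$$
\begin{aligned}
\tilde f^\dagger\mathcal M\tilde f={}&\tilde f^\dagger\Big(m^2_{\rm soft}+\sum_Ag_A^2\mathcal D^A\hat t^A\Big)\tilde f
+h_t^2|\tilde H_u^\dagger\tilde q|^2+h_t^2|H_u|^2|\tilde t_R|^2\\
&+\Big[\tilde q^\dagger(a_1\tilde\Phi_1+a_2\tilde\Phi_2)\,\tilde t_R+{\rm h.c.}\Big].
\end{aligned}\tag{A.1}
$$

The quartic sfermion potential, apart from its QCD part, is $h_t^2|\tilde t_R^\dagger\tilde q|^2+\frac12\sum_Ag_A^2(\tilde f^\dagger\hat t^A\tilde f)^2$.

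The remaining symbols in Eq. (2.9) refer to mass eigenstates.

- $\partial_n$ is the derivative with respect to the canonically normalized real Higgs field $n$.
- $\bar h_n=h_1O_{1n}+h_2O_{2n}$, where $O_{kn}$ is the component of this field in $\Phi_k$.
- $g^V_{ij}$ is the matrix $g_At^A$ in the squark and vector mass bases.
- $\lambda_{L,R}$ are read off from $-\mathcal L\supset\lambda_L\tilde q_i^*\,q\chi+\lambda_R\tilde q_i\,q^c\chi'+{\rm h.c.}$ Here $\chi'$ is the mass partner of $\chi$, so that $\chi'=\chi$ for a neutralino.

## B Loop functions and renormalization

### B.1 Propagators

Every two-loop graph has at most one colorless line. In a graph with two colored lines between distinct vertices, the Schwinger phases of these lines cancel. We therefore need only the translation-invariant parts of the Euclidean propagators [13]. With $x=m^2$, $\tau=\tanh\mathcal Bs$ and $\Sigma=i\gamma_1\gamma_2$, they are

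$$
\begin{aligned}
G&=\int_0^\infty\!ds\;e^{-s(x+p_\parallel^2)-p_\perp^2\tau/\mathcal B}\,\frac1{\cosh\mathcal Bs},\\
S&=\int_0^\infty\!ds\;e^{-s(x+p_\parallel^2)-p_\perp^2\tau/\mathcal B}\Big[(m-i\gamma\!\cdot\!p_\parallel)(1+\Sigma\tau)-i\gamma\!\cdot\!p_\perp(1-\tau^2)\Big].
\end{aligned}
$$

A second-order term multiplies a rotationally invariant remainder, so it may be averaged over directions in $d=4-2\epsilon$ dimensions. With $\mathcal P=1/(p^2+x)$,

$$
\begin{aligned}
G&=\mathcal P+\mathcal B^2\Big[\big(\tfrac4d-1\big)\mathcal P^3-\tfrac4d\,x\mathcal P^4\Big],\\
S&=(m-i\gamma\!\cdot\!p)\,\mathcal P+\mathcal B\,(m-i\gamma\!\cdot\!p_\parallel)\Sigma\,\mathcal P^2+\tfrac4d\,\mathcal B^2\,(mp^2+ix\,\gamma\!\cdot\!p)\,\mathcal P^4.
\end{aligned}\tag{B.1}
$$

Powers of $\mathcal P$ are mass derivatives. Hence $\Omega$, which is $-6$ times the coefficient of $\mathcal B^2$, is obtained from the ordinary vacuum graphs by the following rules.

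1. On a squark line, or the momentum part of a quark line, apply $\mathsf T_x=-x\partial_x^3$. For a massless quark this term is absent.
2. On the mass part of a quark line, apply $\mathsf T_x-3\partial_x^2$.
3. For the momentum parts of two quark lines joined by scalar vertices, add $-6\,\frac{d-2}{d}\,\partial_x\partial_y$. This is the product of the two first-order terms.

The counterterm graphs obey the same rules. A counterterm on a colored line acts at coincident points, where the covariant derivatives reduce to ordinary ones. Its dependence on the mass of the other colored line is at most linear and is annihilated by the operators above. Counterterms on colorless lines do not involve $\mathcal B$.

We can thus set $d=4$ and act on the renormalized vacuum functions. The only remainder is a mass-independent constant from the overall pole. Such constants multiply complete sums of squared couplings and drop out of $\partial_w$. The exception is $F_H$, where the sum covers only the heavy states, so there we keep the constant.

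### B.2 Two-loop graphs

The vacuum graphs are [14]:

- $-\frac12|(\partial_n\mathcal M)_{ij}|^2I$ for scalar exchange;
- products of two functions $J$ for quartic vertices;
- $|\lambda|^2f$ for a Yukawa coupling $\lambda$;
- $4m_q{\rm Re}(\lambda_L\lambda_Rm_\chi)I$ for two mass insertions.

Here [14,19]

$$
\begin{aligned}
I(x,y,z)&=\Big[\tfrac12(x-y-z)L_yL_z+2xL_x-\tfrac52x+\text{cyclic}\Big]-\tfrac12\Delta\Psi,\\
f(x,y,z)&=J_xJ_y-J_xJ_z-J_yJ_z+(x+y-z)I,
\end{aligned}
$$

and $z$ is the scalar mass in $f$. The derivatives follow from

$$
x\Delta\,\partial_x\Psi=x(y+z-x)\Psi+2xL_x-(x+y-z)L_y-(x+z-y)L_z.
$$

One finds

$$
x\partial_x^2I=\rho,\qquad\mathsf T_xI=\mathsf A_x\rho,\qquad\partial_x\partial_yf=1-2\rho,\qquad\mathsf T_xJ_x=1/x.\tag{B.2}
$$

The last relation gives the terms with $K$ in Eq. (2.9). The others give the unsubtracted functions

$$
\begin{aligned}
\hat F_S&=(\mathsf A_x+\mathsf A_y)\rho,\\
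\hat F_\chi(t,x,y)&=\frac{J_y-J_x}t-\frac{J_t+J_y}x+(t+y-x)(\mathsf A_t+\mathsf A_x)\rho,\\
\hat F_\chi'&=(\mathsf A_t+\mathsf A_x)\rho-3\rho/t,\\
\hat F_H(x,y,z)&=\frac{J_y-J_z}x+\frac{J_x-J_z}y+(x+y-z)(\mathsf A_x+\mathsf A_y)\rho-\frac92,\\
\hat F_H(x,0,z)&=-\frac{J_z}x+(x-z)\mathsf A_x\rho+3\rho-\frac92.
\end{aligned}\tag{B.3}
$$

The constant $-9/2$ includes $-3/2$ from the pole $-1/\epsilon$ of $\partial_x\partial_yf$ in rule 3.

Vector exchange has derivative vertices and needs one more step. Let $u$ be the separation of the vertices and $\alpha_\mu=\frac12F_{\mu\nu}u^\nu$, with $F_{12}=\mathcal B$. On the translation-invariant propagators, the two currents act as $(\partial_1-\partial_2)^2+4\alpha^2$, where $\partial_{1,2}$ differentiate the two squark lines.

The equation of motion $(\partial^2-\alpha^2-x)G=-\delta$ turns this into $2(x+y)-(\partial_1+\partial_2)^2+8\alpha^2$, plus contact terms. On average, $8\alpha^2=\mathcal B^2u^2$, and an insertion of $u^2$ converts $I$ into $4\rho$. Adding the seagull graph, which has four vector components in dimensional reduction, we obtain

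$$
\hat F_V=(2x+2y-z)\hat F_S+\frac{J_x}y+\frac{J_y}x+2J_z\Big(\frac1x+\frac1y\Big)-24\rho.\tag{B.4}
$$

### B.3 Subtraction of the SMEFT graphs

Let $B(p^2)=b_0-b_1p^2+b_2p^4-\dots$ be the renormalized Euclidean bubble with masses $x,y$. Then

$$
\rho(t,x,y)=\int_0^\infty\!dp^2\,\frac{2tp^2\,B(p^2)}{(p^2+t)^3}
=b_0+t(2b_1L_t+e_1)+t^2(6b_2L_t+e_2)+O(t^3L_t).\tag{B.5}
$$

There are four cases.

**Light Higgs fields.** The SMEFT graph is the tadpole of $C_{HG}$. It consists of the light terms in the Higgs tadpole, together with the part $2J_z(\mathsf A_x+\mathsf A_y)b_1$ of $\hat F_S$. Removing both leaves $F_S$ and the restriction to heavy fields in Eq. (2.9).

**Vector bosons.** No dimension-six operator contains two gluons and two electroweak vector bosons at $w=0$, so nothing is subtracted. The term of order $z$ is needed only for $x=y$, because the gauge currents connect degenerate states at $w=0$. Inserting Eq. (B.5) into Eq. (B.4), the logarithm $L_z$ cancels and $(z/x)(1+6L_x)$ remains.

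**One quark line.** Up to dimension six, the heavy subgraph generates quark bilinears with at most one field strength. By the $d$-dimensional Dirac equation, they reduce to a shift of the on-shell mass and a chromomagnetic term.

The mass shift contributes $4\,\delta\ln t$ to $\Omega$. With $B=B(-t)$,

$$
\kappa^{-1}\delta\ln t=-(|\lambda_L|^2+|\lambda_R|^2)Z-\frac{2\,{\rm Re}(\lambda_L\lambda_Rm_\chi)}{m_t}B,\qquad
Z=\frac B2+\frac{(y-x)(B-b_0)}{2t}.
$$

By Eq. (B.1), the chromomagnetic loop is proportional to $\int\mathcal P^2=1/\epsilon-L_t$. After minimal subtraction it is a pure logarithm. Therefore

$$
F_\chi=\big[\hat F_\chi+4Z\big]_{L_t\to0},\qquad F_\chi'=\big[\hat F_\chi'+2B/t\big]_{L_t\to0},
$$

which gives Eq. (2.8) upon expansion in $t$. At $t=0$, the result for $F_\chi$ agrees with the direct application of rule 1 to a massless quark.

**Two quark lines.** For a heavy Higgs field,

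$$
\hat F_H(t,0,z)=\tfrac12-4L_z+\frac{4t}z\ln\frac tz,\qquad
\hat F_H(t,t,z)=-\tfrac12-2L_z+\frac tz\Big(8\ln\frac tz+4\Big).
$$

For each top line we add $4Z$, where now $Z=\frac14-\frac12L_z+(\frac t6-\frac{t_n}2)/z$, and then set $L_t\to0$. Both cases give $F_H$.

The corresponding contraction of $(\bar qt_R)(\bar t_Rq)$ vanishes, because its chiral projectors select the momentum parts of propagators at coincident points. The hard parts with two mass insertions cancel between the heavy scalar and pseudoscalar at order $w$.

### B.4 Checks

**Standard Model.** For massless Higgs and Goldstone bosons, Eq. (B.3) gives

$$
\hat F_H(t,t,0)+\hat F_H(t,0,0)=-6L_t-4.
$$

Relative to $\Omega_1=4L_t$, this corrects the coupling by $-3x_t$, where $x_t=\kappa h_1^2/2$. Adding the universal term $7x_t/2$ [3] reproduces the amplitude correction $x_t/2$ of Ref. [2].

**Supersymmetry.** Consider a colored quark supermultiplet of squared mass $x$, coupled to a massive abelian vector multiplet of squared mass $z$. Holomorphy requires its two-loop threshold, expressed through the running mass, to be a constant [22].

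The quark-quark-vector graph has the vacuum function $2f-8xI$. The term of rule 3 changes sign for vector vertices, and its analogue for the mass parts vanishes. Up to a constant, this graph gives

$$
4(J_x-J_z)/x-(8x+4z)\mathsf A_x\rho+24\rho.
$$

The other graphs give

$$
\hat F_V(x,x,z)-z\hat F_S(x,x,z)+2J_x/x+4\hat F_\chi(x,x,z).
$$

In the sum, $\rho$, $\mathsf A_x\rho$, $J_x$ and $J_z$ each cancel.

**Hard integrals.** One can instead expand in the quark mass before integrating. For $Q=1$, the term of order $x$ in $F_H$ then becomes $(4/\epsilon)(1+2\epsilon)\,x\,z^{-1-2\epsilon}$. The chromomagnetic counterterm subtracts $(4/\epsilon)(1+\frac{11}6\epsilon)\,x\,z^{-1-\epsilon}$. This leaves $(x/z)(\frac23-4L_z)$, in agreement with Eq. (2.8).

## C Expansion for degenerate masses

Set $M=Q=1$, $x=1+\delta$ and $y=1+\delta'$. Eq. (2.8) gives

$$
\begin{aligned}
F_S&=s_0+s_1(\delta+\delta')+s_2(\delta^2+\delta'^2)+s_3\delta\delta'+s_z\,\delta z,\\
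F_V&=2+9(\delta+\delta')-\tfrac{17}6(\delta^2+\delta'^2)-\tfrac{10}3\delta\delta'+z,\\
F_\chi&=1-3\delta-\delta'+\tfrac73\delta^2-\tfrac23\delta'^2+\tfrac13\delta\delta'+\tfrac32t,\\
F'_\chi&=\tfrac53-\tfrac{11}{12}\delta-\tfrac34\delta'.
\end{aligned}\tag{C.1}
$$

Here $\delta z$ is the shift of the squared Higgs mass. For the heavy doublet, the coefficients $s_i$ follow from the values at $x=y=z=1$:

$$
\rho=1-\tfrac23\Psi_0,\quad\rho_x=-\tfrac13,\quad\rho_{xx}=\tfrac{11-4\Psi_0}9,\quad
\rho_{xy}=\tfrac16-\tfrac12\rho_{xx},\quad\rho_{xxx}=4\rho_{xxy}=-\tfrac43\rho_{xx}.
$$

Write $\mathcal M=1+\mathcal M_1+\mathcal M_2$, where the index is the degree in the Higgs fields. A common factor $w$ is omitted from the traces below.

**Higgs exchange.** Summing over the four real components $n$ of $\Phi_k$, Eq. (A.1) gives

$$
\begin{gathered}
\sum_n{\rm tr}\,(\partial_n\mathcal M_2)^2=2R_k,\qquad
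\sum_n{\rm tr}\,(\partial_n\mathcal M_1)^2\mathcal M_2=a_k^2P,\qquad
\sum_n{\rm tr}\,(\partial_n\mathcal M_1)^2\mathcal M_1^2=3a_1^2a_k^2,\\
\sum_n{\rm tr}\,\{\partial_n\mathcal M_1,\partial_n\mathcal M_2\}\mathcal M_1=2a_1a_k(3h_1h_k-\mathcal C_H\eta_{1k}).
\end{gathered}
$$

The trace multiplying $s_3$ vanishes. The shift of the Higgs mass matrix in doublet space, summed over the four components and including gauge fixing, is $w\,\zeta_{kl}$. Its off-diagonal element multiplies the difference of the loop function between the heavy and the light doublet. This yields $W_1$ and, with $F_H$, also $W_7$.

**Quartic vertices.** To the required order,

$$
\mathcal J=-1+\tfrac12\mathcal M_1^2,\qquad K=1-\mathcal M_1-\mathcal M_2+\mathcal M_1^2.
$$

For the heavy doublet, $\frac12\sum_n\partial_n^2\mathcal M$ equals $g'^2c_{2\beta}\hat Y$, plus $h_2^2$ on $\tilde q$ and $2h_2^2$ on $\tilde t_R$. Here $\hat Y$ is the hypercharge component of $\hat t^A$. Together with ${\rm tr}\,\mathcal M_2=2h_t^2|H_u|^2$, this gives $W_2$. The term with Tr in Eq. (2.9) is of order $w^2$ for degenerate masses.

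**Gauge factors.** With $\mathcal C=\sum_Ag_A^2t^At^A$,

$$
{\rm tr}\,\mathcal C\mathcal M_2=\Gamma,\quad{\rm tr}\,\mathcal C\mathcal M_1^2=\mathcal C_+a_1^2,\quad
\sum_Ag_A^2\,{\rm tr}(t^A\mathcal M_1)^2=2\mathcal C_\times a_1^2,\quad\sum_Vz_V\,{\rm tr}(g^V)^2=\Lambda.
$$

These relations complete $W_3$ and $W_4$.

**Charginos and neutralinos.** Weighted with $|\lambda_L|^2+|\lambda_R|^2$ and summed over all states, the monomials in $F_\chi$ become

$$
\begin{aligned}
\delta&\to2\Gamma+h_t^2P,&\delta^2&\to(2\mathcal C_++3h_t^2)a_1^2,\\
\delta'&\to2\Lambda+4\mathcal C_Hh_1^2,&\delta'^2&\to4(1+s_{2\beta})(\Lambda+\mathcal C_Hh_t^2),\\
t&\to(2\mathcal C_++3h_t^2)h_1^2,&\delta\delta'&\to-4\mathcal C_Ha_1(h_1+h_2).
\end{aligned}
$$

Weighted with $4m_q{\rm Re}(\lambda_L\lambda_Rm_\chi)$, those in $F_\chi'$ become

$$
1\to-8\mathcal C_Hh_1^2,\qquad\delta\to-8\mathcal C_\times h_1a_1,\qquad\delta'\to-8\mathcal C_Hh_1(h_1+h_2).
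$$

Inserting these into Eq. (C.1) gives $W_5$ and $W_6$. Finally, Eq. (2.10) reduces to $\delta Z_H=\frac12a_1^2-\frac23\mathcal C_H(1+s_{2\beta})$, which gives $W_8$.
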